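\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Rplus}{\mathbb{R}_{+}}
\newcommand{\BMO}{\mathrm{BMO}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sharp reverse Hardy inequalities in $\BMO_p$]{Sharp Reverse Hardy Inequalities in $\BMO_p$ for All Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caldera recently found the best constant $\alpha_0$ in the inequality $\|Hf\|_{\BMO}\geq\alpha_0\|f\|_{\BMO}$, where $H$ is the Hardy operator and $f$ is nonincreasing on $\Rplus$, and conjectured that $\chi_{(0,1)}$ remains extremal in $\BMO_p$ for $1<p<\infty$. We establish this for every $p$. We also strengthen the inequality for $p=1$: with the same constant, $\|Hf\|_{\BMO}\geq\alpha_0\|f\|_{\BMO_2}$.
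\end{abstract}

\maketitle

\section{Introduction}

The Hardy operator
\[
Hf(x)=\frac1x\int_0^xf(t)\,dt,\qquad x>0,
\]
becomes bounded below in many function spaces once it is restricted to nonincreasing functions. In $L^p$ the best constant is due to Renaud \cite{Renaud}. In $\BMO$ the first lower bound was given by Xiao \cite{Xiao}. Korenovskii \cite{Korenovskii} placed the best constant between $e\alpha_0/4$ and $\alpha_0\approx0.5212$, the value produced by $\chi_{(0,1)}$, and Caldera \cite{Caldera} showed that it equals $\alpha_0$.

The seminorms of $\BMO_p$, in which oscillation is measured by $p$-th means, are equivalent to one another by the John--Nirenberg inequality, but the equivalence does not preserve best constants. Put
\[
\alpha_p=\frac{\|H\chi_{(0,1)}\|_{\BMO_p}}{\|\chi_{(0,1)}\|_{\BMO_p}},\qquad1\leq p<\infty,
\]
so that $\alpha_1$ is the number called $\alpha_0$ above. Conjecture~2 of \cite{Caldera} asserts that $\alpha_p$ is the best constant in $\BMO_p$. To our knowledge this was not known for any $p>1$. We prove it for all of them.

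\begin{theorem}\label{thm:main}
Let $1\leq p<\infty$. Every nonincreasing locally integrable $f$ on $\Rplus$ satisfies
\[
\|Hf\|_{\BMO_p}\geq\alpha_p\|f\|_{\BMO_p},
\]
with equality for $f=\chi_{(0,1)}$.
\end{theorem}

For instance, $\alpha_2=2\gamma^{-1}\log\gamma\approx0.597$, where $\gamma>1$ solves $\gamma=1+\log\gamma+\log^2\gamma$. For $p<2$ the seminorm on the right can be enlarged at no cost.

\begin{theorem}\label{thm:quadratic}
If $1\leq p\leq2$ and $f$ is as above, then $\|Hf\|_{\BMO_p}\geq\alpha_p\|f\|_{\BMO_2}$, with equality for $f=\chi_{(0,1)}$. In particular,
\[
\|Hf\|_{\BMO}\geq\alpha_0\|f\|_{\BMO_2}\geq\alpha_0\|f\|_{\BMO}.
\]
\end{theorem}

Section~2 reduces the problem to one interval and studies the interval on which $H\chi_{(0,1)}$ oscillates most. That interval has no explicit description for general $p$, so we extract the bounds we need from its critical point equation.

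Section~3 begins with a kernel estimate. Here we follow \cite{Caldera} in writing $f$ as a superposition of one-jump functions and testing $Hf$ on dilates of the extremal interval. Instead of selecting one dilate, we average over the jumps of $f$ and symmetrize, which is enough for Theorem~\ref{thm:quadratic}. For $p>2$ we then turn both the hypothesis and the conclusion into linear inequalities for the distribution function of $Hf$.

Section~4 compares these linear inequalities, separately for $p\leq3$, $3\leq p\leq5$ and $p\geq5$. Section~5 lists two remaining questions. All decimal bounds below come from evaluating elementary functions at the indicated points.

\section{Preliminaries on \texorpdfstring{$\BMO_p$}{BMO-p}}

Locally integrable means integrable on every bounded interval $I\subset\Rplus=(0,\infty)$. With $f_I$ the mean of $f$ on $I$, let
\[
\Omega_p(f;I)=\Big(\frac1{|I|}\int_I|f-f_I|^p\Big)^{1/p},\qquad\|f\|_{\BMO_p}=\sup_I\Omega_p(f;I).
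\]
The seminorm is infinite if $f$ is not locally $p$-integrable. Throughout,
\[
n=p-1,\qquad G(x)=H\chi_{(0,1)}(x)=\min\{1,1/x\},\qquad\langle y\rangle^n=|y|^n\operatorname{sgn}y.
\]
We write $\beta=\beta_p=\|G\|_{\BMO_p}$ and $\omega=\omega_p=\|\chi_{(0,1)}\|_{\BMO_p}$. Both are nondecreasing in $p$, and
\begin{equation}\label{eq:omega}
\omega^p=\max_{0\leq s\leq1}w(s),\qquad w(s)=s(1-s)^p+(1-s)s^p.
\end{equation}
In particular $\omega_p=1/2$ for $p\leq2$. Part (i) of the next lemma extends \cite[Lemma~1]{Korenovskii}, which is the case $p=1$.

\begin{lemma}\label{lem:basic}
Let $f,f_1,f_2$ be nonincreasing and locally integrable. Then
\begin{enumerate}[(i)]
\item $\|f\|_{\BMO_p}=\sup_{t>0}\Omega_p(f;(0,t))$;
\item $\|f_1\|_{\BMO_p}\leq\|f_1+f_2\|_{\BMO_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ be nonconstant on $I=(x_1,x_2)$, $x_1>0$, and assume $f_I=0$. There is $t\geq x_2$ with $\int_0^tf=0$, so $f$ also has mean zero on $J=(0,t)\setminus I$. Let $L$ be the affine function that agrees with $|v|^p$ at $f(x_1^+)$ and $f(x_2^-)$. Then $|f|^p\leq L(f)$ on $I$ and $|f|^p\geq L(f)$ on $J$. Hence the mean of $|f|^p$ is at most $L(0)$ on $I$ and at least $L(0)$ on $J$, and $\Omega_p(f;I)\leq\Omega_p(f;(0,t))$.

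(ii) Both functions are bounded below on $I$, so they lie in $L^p(I)$ if their sum does. After subtracting means, $\int_I|f_1+f_2|^p\geq\int_I|f_1|^p+p\int_I\langle f_1\rangle^nf_2$. The last integral is nonnegative by Chebyshev's integral inequality.
\end{proof}

\begin{definition}
A pair $(f,m)$, $m>0$, is \emph{normalized} if $f\geq0$ is nonincreasing and right-continuous, $f=0$ on $[1/m,\infty)$, $\int_0^\infty f=1$, and $\|Hf\|_{\BMO_p}\leq\beta$.
\end{definition}

Theorem~\ref{thm:main} reduces to the inequality
\begin{equation}\label{eq:goal}
W:=\Omega_p(f;(0,1/m))^p=m\int_0^{1/m}|f-m|^p\leq\omega^p
\end{equation}
for normalized pairs. Indeed, by homogeneity we may assume $\|Hf\|_{\BMO_p}\leq\beta$, and we must bound $\Omega_p(f;(0,t))$. Replacing $f$ by $(f-f(t))_+=f-\min\{f,f(t)\}$ preserves this oscillation, and by Lemma~\ref{lem:basic}(ii) it does not increase $\|Hf\|_{\BMO_p}$. If the new function is not zero, a dilation makes its integral equal to $1$.

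We turn to $G$. The function $T\mapsto\Omega_p(G;(0,T))$ vanishes on $(0,1]$ and at infinity. Fix a point $\gamma>1$ where it attains its maximum $\beta$, and set
\[
\ell=\log\gamma,\quad c=HG(\gamma)=\frac{1+\ell}\gamma,\quad k=\frac\ell\gamma,\quad h=1-c,\quad S=\frac1\gamma\int_0^\gamma\langle G-c\rangle^n.
\]
Thus $-k\leq G-c\leq h$ on $(0,\gamma)$. Define
\[
\Phi(v)=|v-c|^p-\beta^p-pS(v-c),\qquad\phi(v)=\frac{\Phi'(v)}{p\gamma\beta^p}=\frac{\langle v-c\rangle^n-S}{\gamma\beta^p}.
\]

\begin{lemma}\label{lem:critical}
We have $\Phi(1/\gamma)=0$, $\int_{1/\gamma}^1\phi(v)\,dv/v=0$ and $\phi(1)=1$. In other words, the first and last identities read
\begin{equation}\label{eq:critical}
\beta^p=k^p+pkS,\qquad\gamma\beta^p=h^n-S.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $\Omega_p(G;(0,T))^p$ at $T=\gamma$ is $(k^p+pkS-\beta^p)/\gamma$, which gives the first identity. Then $0=\int_0^\gamma\Phi(G)=\int_{1/\gamma}^1\Phi'(v)\,dv/v$. Finally, $\phi(G)$ has mean zero on $(0,\gamma)$, so $1=\int_0^\gamma\phi(G)G=\phi(1)+\int_{1/\gamma}^1\phi(v)\,dv/v$.
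\end{proof}

The next lemma contains everything else we need to know about $\gamma$.

\begin{lemma}\label{lem:gamma}
Let $p\geq2$, $P=\max\{p,3\}$ and $b=(\gamma\beta^p)^{1/n}$. Then:
\begin{enumerate}[(i)]
\item $k\leq h$ and $S\geq0$, so that $b\leq h$;
\item $\ell<(P+2)/2$;
\item $b\leq1-1/P$;
\item if $p\geq5$, then $\ell>2.9$ and $p\beta^p<0.106$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V(T)=\Omega_2(G;(0,T))^2=T^{-2}(2T-1-(1+\log T)^2)$. Suppose $k>h$, that is, $e^\ell<1+2\ell$. Then $\ell<1.26$. Since $V$ increases on $(1,e^{1.26})$, we get $V(\gamma)<0.076$. As $k\leq1/e$,
\[
(e\beta)^p\leq e^pk^{p-2}V(\gamma)<0.562.
\]
If $p\leq2.7$, this contradicts $\beta^2\geq V(6)>0.089$, which gives $(e\beta)^p\geq0.81^{2.7}>0.566$. If $p\geq2.7$, note that $G-HG(8)$ has mean greater than $0.58$ on $(0,4/3)$. Jensen's inequality gives $(e\beta)^p\geq(0.58e)^p/6>0.569$, again a contradiction. Thus $k\leq h$, and so $\ell>1.25$.

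With $\Xi=1-(1+\ell+\ell^2)/\gamma$ we have $\gamma V(\gamma)=\gamma k^2+2\Xi=h+\Xi$. If $\Xi\geq0$, then $\beta^2\geq V(\gamma)\geq k^2$. If $\Xi\leq0$, then $\gamma\beta^p\leq h^{p-2}\gamma V(\gamma)\leq h^n$. In both cases $S\geq0$ by \eqref{eq:critical}.

For the other parts put $u=1/(p\ell)$ and $\varepsilon=S/b^n\geq0$. Then \eqref{eq:critical} becomes
\begin{equation}\label{eq:eps}
h^n=(1+\varepsilon)b^n,\qquad u-\varepsilon=\frac{k^n}{pb^n}.
\end{equation}
Splitting $b^n=\int_0^\gamma|G-c|^p$ according to the sign of $G-c$ gives
\begin{equation}\label{eq:split}
b^n=h^p\vartheta_p(h)+\Lambda,\qquad\Lambda=k^n\int_0^1\frac{(1-s)^p}{(s+1/\ell)^2}\,ds,
\end{equation}
where
\[
\vartheta_p(x)=p\int_0^1\frac{s^n\,ds}{1-x(1-s)}=\sum_{j\geq0}\pi_j(p)x^j,\qquad\pi_j(p)=\frac{j!}{(p+1)\cdots(p+j)}.
\]
The coefficients decrease with $p$, and $\pi_{j+1}/\pi_j\geq2/(p+2)$ for $j\geq1$. Hence
\begin{equation}\label{eq:theta}
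\vartheta_p(x)\geq\frac{(p+1)(p+2)-px}{(p+1)(p+2-2x)}.
\end{equation}
By Jensen's inequality, $\Lambda\geq\frac{k^n}{p+1}(\frac1\ell+\frac1{p+2})^{-2}$. This is at least $\frac{15}{11}\cdot\frac{k^n}p$ if $\ell\geq9/4$. Therefore
\begin{equation}\label{eq:star}
1\geq(1+\varepsilon)h\vartheta_p(h)+\tfrac{15}{11}(u-\varepsilon)\qquad\text{if }\ell\geq9/4.
\end{equation}

(ii) Suppose $r:=2\ell-2\geq P$, so that $\ell\geq5/2$ and $h>0.71$. By \eqref{eq:star}, $h\vartheta_p(h)\leq1$ and then $(1+u)h\vartheta_p(h)\leq1$. The last inequality remains true with $r$ in place of $p$, and \eqref{eq:theta} turns it into
\[
\frac1{r\ell}+\frac1{r+1-rh/(r+2)}\leq\frac{1-h}h=\frac{1+\ell}{e^\ell-1-\ell}.
\]
Since $rh/(r+2)>0.4$, multiplication by $\ell(\ell-1)$ yields
\[
1.54<\frac12+\frac{\ell(\ell-1)}{2\ell-1.4}\leq\frac{\ell^3-\ell}{e^\ell-1-\ell}.
\]
However, $1.54(e^\ell-1-\ell)-\ell^3+\ell$ is positive on $[5/2,\infty)$. Indeed, at $5/2$ its value exceeds $0.24$ and its derivative exceeds $-0.53$, while its second derivative exceeds $3.7$ on the whole half-line.

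(iii) Suppose $b>b_0:=1-1/P$. Then $h>2/3$, so $\ell>9/4$. Let $A=b_0\vartheta_P(b_0)$. By \eqref{eq:eps} and Bernoulli's inequality,
\begin{align*}
(1+\varepsilon)h\vartheta_p(h)&=\sum_j\pi_j(p)b^{j+1}(1+\varepsilon)^{(p+j)/n}\\
&\geq\sum_j\pi_j(P)b_0^{j+1}\Big(1+\varepsilon\frac{P+j}{P-1}\Big)=A+\varepsilon\big(P-(P-1)A\big).
\end{align*}
The last equality follows from $(P+j)\pi_j(P)=j\pi_{j-1}(P)$. The right side increases with $A$, because $(P-1)\varepsilon\leq(P-1)u<1$. By \eqref{eq:theta},
\[
A\geq\frac{P^3+P^2+P-3}{(P+1)(P^2+2)}\geq\frac{P^2}{P^2+2}.
\]
Since $P(P+2)/(P^2+2)\leq15/11$ for $P\geq3$, \eqref{eq:star} gives
\[
1\geq\frac{P^2+\varepsilon P(P+2)}{P^2+2}+\frac{15}{11}(u-\varepsilon)\geq\frac{P^2+uP(P+2)}{P^2+2}.
\]
This is impossible, since $uP(P+2)>2$ by (ii).

(iv) From $\vartheta_5(1)=5/4$ we get $\vartheta_p(x)\leq1+x/6+x^2/21+x^3/28$. Also $\Lambda\leq\ell^2k^n/6$. Hence \eqref{eq:eps}, \eqref{eq:split} and $k\leq h$ give $1\leq F_1(\ell)+F_2(\ell)$, where
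\[
F_1=\Big(1+\frac1{5\ell}\Big)\Big(h+\frac{h^2}6+\frac{h^3}{21}+\frac{h^4}{28}\Big),\qquad F_2=\Big(1+\frac1{5\ell}\Big)\frac{\ell^2}6\Big(\frac kh\Big)^4.
\]
Here $h=1-(1+\ell)e^{-\ell}$ and $k/h=\ell/(e^\ell-1-\ell)$. The function $F_2$ decreases, as do $k/h$ and $\ell k/h$. The function $F_1$ increases on $[1.25,2.9]$, since there $(\log h)'=k/h>0.2>1/(\ell(5\ell+1))$. Now
\begin{gather*}
F_1(1.8)+F_2(1.25)<0.662+0.312,\qquad F_1(2.5)+F_2(1.8)<0.890+0.057,\\
F_1(2.9)+F_2(2.5)<0.989+0.008.
\end{gather*}
All three sums are less than $1$, so $\ell>2.9$. Finally,
\[
p\beta^p=\frac{pcb^n}{1+\ell}\leq\frac{pc(1-c)^n}{3.9}\leq\frac{(n/p)^n}{3.9}\leq\frac{0.8^4}{3.9}<0.106.\qedhere
\]
\end{proof}

\section{The kernel, level sets and scalar inequalities}

From now on $(f,m)$ is a normalized pair and $g=Hf$. Write $f=\int\chi_{(0,y)}\,d\mu(y)$, where $\mu$ is a positive measure on $(0,1/m]$ with $\int y\,d\mu(y)=1$. The expression $z(1-\log z)$ is the first branch of the kernel in \cite[Lemma~3.1]{Caldera}. It turns out to serve for every $p$.

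\begin{lemma}\label{lem:kernel}
Let $p\geq1$ and $K(z)=z(1-\log z)_+$. Then
\begin{equation}\label{eq:kernel}
\int K(y/a)\,d\mu(y)\leq1\qquad\text{for all }a>0.
\end{equation}
Consequently:
\begin{enumerate}[(i)]
\item $0\leq g-f\leq1$, and in particular $m\leq1$;
\item $\int_0^\infty f^2\leq1$;
\item $Hg(T)\leq(1+\log T)/T$ for $T\geq1/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=\phi(G)\chi_{(0,\gamma)}$. On $(0,\gamma)$ this function is nonincreasing with mean zero. By Lemma~\ref{lem:critical}, $\varphi=1$ on $(0,1)$ and $\int_1^\infty\varphi(x)\,dx/x=0$. H\"older's inequality gives
\[
\int_0^\gamma g(ax)\varphi(x)\,dx=\frac1{\gamma\beta^p}\int_0^\gamma\big(g(ax)-Hg(a\gamma)\big)\langle G(x)-c\rangle^n\,dx\leq1.
\]
The left side is $\int\widetilde K(y/a)\,d\mu(y)$, where $\widetilde K(z)=\int_0^\gamma\min\{1,z/x\}\varphi(x)\,dx$. Chebyshev's inequality gives $\widetilde K\geq0$. For $z\leq1$ we have $\widetilde K(z)=z(1-\log z)$. For $z\geq1$, since $\varphi\leq1$,
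\[
\widetilde K(z)=1+\int_1^z(1-z/x)\varphi(x)\,dx\geq z(1-\log z).
\]
This proves \eqref{eq:kernel}.

Part (i) follows from $g(a)-f(a)=\int_{(0,a]}(y/a)\,d\mu(y)$, which equals $m$ at $a=1/m$. For (ii), let $x\leq y$ and $z=y/x$. Since $K(z)\geq1-\log z$,
\[
xK(y/x)+yK(x/y)\geq x(1-\log z)+x(1+\log z)=2x.
\]
Integrating \eqref{eq:kernel} against $a\,d\mu(a)$ and symmetrizing, we obtain
\[
1\geq\iint xK(y/x)\,d\mu(y)\,d\mu(x)\geq\iint\min\{x,y\}\,d\mu(y)\,d\mu(x)=\int_0^\infty f^2.
\]
For (iii), $\int_0^Tg=\int y(1+\log(T/y))\,d\mu(y)\leq\int K\,d\mu+\log T$.
\end{proof}

Let $D(v)=|\{g>v\}|$ and, for $0<v<1$, let $E(v)=1/v-D(v)$. Since $vD(v)=\int_0^{D(v)}f$, the function $vE(v)$ is nondecreasing with values in $[0,1]$. When $f=\chi_{(0,1)}$, both $E$ and $D|_{(1,\infty)}$ vanish.

The next lemma bounds convex integrals of $f$ in terms of $D$. It refines Renaud's inequality $\int g^p\geq\frac p{p-1}\int f^p$ by bringing the constraint $g-f\leq1$ into the usual integration by parts.

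\begin{lemma}\label{lem:transfer}
Let $\Psi\in C^1[0,\infty)$ be convex with $\Psi(0)=0$, and put
\[
Q_\Psi(v)=\begin{cases}\Psi'(v)-\Psi(v)/v,&0<v\leq1,\\ \Psi'(v)-\Psi(v)+\Psi(v-1),&v\geq1.\end{cases}
\]
Then $0\leq Q_\Psi(v)\leq\Psi'(v)-\Psi(v)/v$ for all $v>0$, and
\[
\int_0^\infty\Psi(f)\leq\Psi'(0)+\int_0^\infty Q_\Psi D=\Psi(1)-\int_0^1Q_\Psi E+\int_1^\infty Q_\Psi D.
\]
\end{lemma}

\begin{proof}
As $\int f=1$, we may subtract a linear function and assume $\Psi'(0)=0$. The function $\theta=\Psi'-Q_\Psi\geq0$ is the slope of the chord of $\Psi$ over $[(v-1)_+,v]$, which gives the bounds on $Q_\Psi$. Let $\Theta(v)=\int_0^v\theta$. Since $(g-1)_+\leq f\leq g$ and $xg'=f-g$ almost everywhere,
\[
\Psi(f)\leq\Psi(g)+(f-g)\theta(g)=(\Psi-\Theta)(g)+\big(x\Theta(g)\big)'.
\]
Integrate over $(x_1,x_2)$ and let $x_1\to0$, $x_2\to\infty$. The boundary terms are at most $x_2\Theta(1/x_2)\to0$, and $\int_0^\infty(\Psi-\Theta)(g)=\int_0^\infty Q_\Psi D$. The final equality follows from $\int_0^1Q_\Psi(v)\,dv/v=\Psi(1)-\Psi'(0)$.
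\end{proof}

For $\Psi\in C^2$ we shall also use the formulas
\begin{equation}\label{eq:Q}
Q_\Psi(v)=\frac1v\int_0^vt\Psi''(t)\,dt\quad(v\leq1),\qquad Q_\Psi(1+y)=\int_0^1t\Psi''(y+t)\,dt\quad(y\geq0).
\end{equation}
We now express the hypothesis on $g$ in terms of $D$.

\begin{lemma}\label{lem:level}
Let $p\geq2$.
\begin{enumerate}[(i)]
\item If $b\leq\tau\leq1$, then
\[
\int_1^\infty\Big(1+\frac{v-1}\tau\Big)^nD(v)\,dv\leq\int_0^1\Big(1+\frac{v-1}\tau\Big)_+^nE(v)\,dv\leq\int_0^1v^{n/\tau}E(v)\,dv.
\]
\item If $Hg(T)\leq s$, then $\int_0^\infty(g-s)_+^p\leq\beta^pT$.
\item For $s,\eta>0$, $\displaystyle p\int_s^\infty(v-s-\eta)_+^nD(v)\,dv\leq\frac{\beta^p}\eta\int_s^\infty D(v)\,dv$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Hg$ takes every value in $(0,g(0^+))$, and $g\leq Hg(T)$ on $[T,\infty)$.

(i) By convexity, $\Phi\geq0$ on $[0,1/\gamma]$ and $\Phi\leq0$ on $[1/\gamma,c]$. If $g(0^+)>c$, choose $T$ with $Hg(T)=c$. Then
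\[
\int_{\{g>1/\gamma\}}\Phi(g)\leq\int_0^T\Phi(g)=T\big(\Omega_p(g;(0,T))^p-\beta^p\big)\leq0.
\]
If $g\leq c$, the left side is clearly nonpositive. Thus $\int_{1/\gamma}^\infty\phi D\leq0$, and Lemma~\ref{lem:critical} gives $\int_1^\infty\phi D\leq\int_0^1\phi_+E$.

Since $S\geq0$, the function $\phi^{1/n}=b^{-1}((v-c)^n-S)^{1/n}$ has derivative at least $1/b\geq1/\tau$ where $\phi>0$, and it equals $1$ at $v=1$. This gives the first inequality. The second is Bernoulli's inequality.

(ii) Unless $g\leq s$, there is $T'\leq T$ with $Hg(T')=s$. Then $\int(g-s)_+^p\leq\int_0^{T'}|g-s|^p\leq\beta^pT'$.

(iii) Unless $g\leq s+\eta$, there is $T$ with $Hg(T)=s+\eta$. Then $\eta T=\int_0^T(g-s)\leq\int_s^\infty D$, and (ii) applies at the level $s+\eta$.
\end{proof}

Two scalar inequalities will allow us to pass from Lemma~\ref{lem:level} to the integrals in Lemma~\ref{lem:transfer}.

\begin{lemma}\label{lem:scalar1}
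If $3\leq p\leq5$, $y\geq0$ and $v=1+y$, then
\[
(p+1)v^p-v^{p+1}+y^{p+1}+y\leq p\Big(1+\frac{py}n\Big)^n+\frac{(y-1/5)_+^p}{5\beta^p}.
\]
\end{lemma}

\begin{proof}
Put $z=y/v$ and divide by $v^n$. The inequality becomes
\begin{equation}\label{eq:z}
\frac{p-(p+1)z+z^{p+1}}{(1-z)^2}+z(1-z)^{n-1}-p\Big(1+\frac zn\Big)^n\leq\frac1{5(1-z)}\Big(\frac{6z-1}{5\beta}\Big)_+^p.
\end{equation}
Taylor's formula gives
\[
p\Big(1+\frac zn\Big)^n\geq p(1+z)+\frac12\Big(n-\frac1n\Big)z^2+\frac5{16}(n-3)_+z^3.
\]
Here we used $(n^2-1)(n-2)/(6n^2)\geq5(n-3)/16$ on $[3,4]$, where the difference decreases and vanishes at $4$.

Let $e_p(z)$ be the resulting upper bound for the left side of \eqref{eq:z}. It is convex in $p$ on $[3,4]$ and on $[4,5]$, and
\[
e_3=-\tfrac34z^2,\qquad e_4=2z^3-\tfrac43z^2,\qquad e_5=\tfrac{15}{16}z^2(5z-2).
\]
Hence $e_p\leq\max\{e_5,0\}$, which settles $z\leq2/5$. For $z\geq2/5$ put $s=6z-1\geq1.4$ and $X=s/2.35$. Using $z(1-z)\leq1/4$,
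\[
5(1-z)e_5\leq\tfrac{25}{768}(5s^2-2s-7)\leq\tfrac{25}{768}(5s^2-9.8)\leq0.9X^2-0.3\leq\min\{X^3,X^5\}\leq X^p.
\]
By Lemma~\ref{lem:gamma}(iv), $\beta\leq\beta_5<0.47$. So $X\leq s/(5\beta)$, and \eqref{eq:z} follows.
\end{proof}

For $p\geq5$ we use the notation
\[
a=\frac5{2p},\qquad m_0=1-a\geq\frac12,\qquad\sigma=\Big(\frac p{p+1}\Big)^{p+1},\qquad\kappa=\sigma\Big(\frac pn\Big)^n.
\]
Both factors of $\kappa$ increase with $p$, so $\sigma>0.3348$ and $\kappa>0.817$. Taking $s=1/(p+1)$ in \eqref{eq:omega} shows that $\sigma\leq p\omega^p$. We also need the convex function
\[
F(s)=pn\int_0^1t\,|s-1+t|^{p-2}\,dt,\qquad s\in\mathbb R,
\]
which equals $ps^n-s^p+|s-1|^p$ for $s\geq0$.

\begin{lemma}\label{lem:scalar2}
Let $p\geq5$, $m_0\leq m\leq1$ and $d=m-1/p$. Then:
\begin{enumerate}[(i)]
\item $m_0F(a)\leq0.164$;
\item $\kappa(s+d)^n-mF(s)$ is increasing for $s\in[0,a]$;
\item for $s\geq a$,
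\[
mF(s)\leq\kappa(s+d)^n+\frac m{m_0}\Big(1.6\,p\,(s-a-1/p)_+^n-0.17\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\[
m_0F(a)=m_0a\big(\tfrac52-a^2\big)a^{p-3}+m_0^{p+1}\leq\tfrac9{64}\,2^{5-p}+m_0^{p+1}.
\]
The last term increases with $p$. It is less than $0.023$ for $p\leq6$, and less than $e^{-5/2}<0.083$ for all $p$. This gives (i) on $[5,6]$ and on $[6,\infty)$.

(ii) Note that $d\geq0.3$. Put $X=s+d$ and $\Delta(s)=\kappa X^n-m(ps^n-s^p)$, so that
\begin{equation}\label{eq:Delta}
\Delta'(s)=X^{n-1}\big(n\kappa-mp(n-s)(s/X)^{n-1}\big).
\end{equation}
The quantity $m(a+d)^{1-n}$ decreases with $m$, because $(n-1)m\geq a+d$. Hence, for $s\leq a$,
\[
mp(s/X)^{n-1}\leq(n-\tfrac32)\Big(\frac5{2n}\Big)^{n-1}\leq(n-\tfrac32)\Big(\frac5{2n}\Big)^3<0.62<\kappa.
\]
So $\Delta$ increases on $[0,a]$, and so does $\Delta(s)-m(1-s)^p$.

(iii) First let $a\leq s\leq1$. It suffices to prove $\Delta(s)/m\geq m_0^p+0.17/m_0$. The logarithmic derivative of $(n-s)(s/X)^{n-1}$ is at least $0.9/1.3-1/3>0$. By \eqref{eq:Delta}, $\Delta$ is therefore smallest at $s=a$ or $s=1$. Moreover $(s+d)^n/m$ increases with $m$, because $nm\geq2\geq s+d$. So we may take $m=m_0$.

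At $s=a$ the claim is $\sigma-m_0F(a)\geq0.17$, which follows from (i). For $s=1$, note that $(0.8+m)^n/(nm)$ increases in $m\geq1/2$ and in $n\geq4$. Thus $(1+d)^n\geq(0.8+m_0)^n\geq1.428\,nm_0$, and
\[
\Delta(1)\geq(0.817-1/1.428)\,1.3^4>0.33>m_0^{p+1}+0.17.
\]

Now let $s\geq1$, so that $F(s)\leq ns^n$. The same monotonicity in $m$ gives
\[
0.17\,m/m_0\leq0.17\cdot1.3^{-4}(1+d)^n\leq0.06X^n.
\]
With $Y=(s-a-1/p)_+$, it remains to prove
\begin{equation}\label{eq:XY}
mns^n\leq0.75X^n+1.6\,p\,\frac m{m_0}Y^n.
\end{equation}
Let $\delta=d/(m+a)\in(0,1)$. Then $s\leq(1-\delta)X+\delta Y$. The weights
\[
\theta_1=(1-\delta)(1+0.8\delta)^{3/(n-1)},\qquad\theta_2=\delta(0.2+0.8\delta)^{3/(n-1)}
\]
have sum $1$ when $n=4$. By concavity their sum is at most $1$ when $n\geq4$. H\"older's inequality with these weights gives
\begin{equation}\label{eq:holder}
s^n\leq\frac{1-\delta}{(1+0.8\delta)^3}X^n+\frac\delta{(0.2+0.8\delta)^3}Y^n.
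\end{equation}
We have $1-\delta=7/(2p(m+a))\leq7/(2p)$ and $m/(m+a)=(2+5\delta)/7$. Consequently
\[
mn(1-\delta)=\frac np\cdot\frac{2+5\delta}2\leq\frac{(5+2\delta)(2+5\delta)}{14}\leq0.75(1+0.8\delta)^3,
\]
where the last step follows from $0.5-3.8\delta+10.16\delta^2>0$. Also $m_0n/p\leq1-3/p\leq0.2+0.8\delta$ and $\delta/1.6\leq(0.2+0.8\delta)^2$. Hence $mn\delta\leq1.6\,p\,(m/m_0)(0.2+0.8\delta)^3$. Inserting these two bounds in \eqref{eq:holder} proves \eqref{eq:XY}.
\end{proof}

\section{The main results}

For $p\leq2$, Lemma~\ref{lem:kernel} is all that is needed.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
For a normalized pair,
\[
\Omega_2(f;(0,1/m))^2=m\int_0^\infty f^2-m^2\leq m-m^2\leq\frac14.
\]
By the reduction in Section~2, $\|Hf\|_{\BMO_p}\leq\beta$ therefore implies $\|f\|_{\BMO_2}\leq1/2$ for every nonincreasing $f$. Since $\omega_p=\omega_2=1/2$, the inequality and the case of equality follow.
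\end{proof}

For $p>2$, consider the convex function
\[
R(v)=m|v-m|^p+m^p(v-m),\qquad\text{and put}\quad r(v)=R(v)/v,\quad r(0)=R'(0).
\]
Then $R(0)=0$, $R(1)=w(m)$ and $W=\int_0^\infty R(f)$. We have $R\leq0$ on $[0,m]$ and $R(v)=v^{p+1}w(m/v)$ for $v\geq m$. Hence
\begin{equation}\label{eq:envelope}
r(v)\leq\omega^pv^p,\qquad v\geq0.
\end{equation}

\begin{proposition}\label{prop:23}
Inequality \eqref{eq:goal} holds for $2<p\leq3$.
\end{proposition}

\begin{proof}
Let $q=2p-2$, so that $0<q-2\leq n\leq2$ and $q-1\leq3n/2$. For $\Psi(v)=v^q/(q-1)$ we have $Q_\Psi(v)=v^{q-1}\geq v^{3n/2}$ on $(0,1)$. With respect to the probability measure $qt^{q-1}dt$ on $(0,1)$, the function $1/t$ has $L^2$ norm $\sqrt{q/(q-2)}\leq(q-1)/(q-2)$. So by \eqref{eq:Q},
\[
Q_\Psi(1+y)=\int_0^1\Big(1+\frac yt\Big)^{q-2}qt^{q-1}\,dt\leq\Big(1+\frac{q-1}{q-2}\,y\Big)^{q-2}\leq\Big(1+\frac{3y}2\Big)^n.
\]
Since $b\leq2/3$, Lemmas~\ref{lem:transfer} and~\ref{lem:level}(i), with $\tau=2/3$, give $\int f^q\leq1$.

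We claim that $r$ is a nondecreasing concave function of $v^{q-1}$. Put $I(v)=v^2r'(v)=\int_0^vtR''(t)\,dt\geq0$. The claim amounts to $vI'\leq qI$. With $\theta=p-2$ and $s=m/v$, this is
\[
|1-s|^\theta\leq2(1+\theta)\int_0^1t\,|t-s|^\theta\,dt.
\]
It is obvious for $s\geq1$. For $s<1$, evaluating the integral reduces it to
\[
(1-s)(1+\theta+s)+s^2\Big(\frac s{1-s}\Big)^\theta\geq1+\frac\theta2.
\]
Since $x^\theta\geq1+\theta(1-1/x)$, the left side is at least $1+\theta(1-2s+2s^2)$, which proves the claim. Jensen's inequality for the probability measure $f\,dx$ now gives $W=\int r(f)f\leq r(1)=w(m)\leq\omega^p$.
\end{proof}

\begin{proposition}\label{prop:35}
Inequality \eqref{eq:goal} holds for $3\leq p\leq5$.
\end{proposition}

\begin{proof}
Integrating Lemma~\ref{lem:level}(iii), with $\eta=1/5$, over $s>1$ gives
\[
\frac1{5\beta^p}\int_1^\infty(v-6/5)_+^pD(v)\,dv\leq\int_1^\infty(v-1)D(v)\,dv<\infty.
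\]
Let $\Psi(v)=v^{p+1}$. By Lemma~\ref{lem:scalar1} and Lemma~\ref{lem:level}(i), with $\tau=n/p\geq b$,
\[
\int_1^\infty Q_\Psi D\leq p\int_1^\infty\Big(1+\frac{p(v-1)}n\Big)^nD(v)\,dv\leq p\int_0^1v^pE(v)\,dv=\int_0^1Q_\Psi E.
\]
Lemma~\ref{lem:transfer} yields $\int f^{p+1}\leq1$, and \eqref{eq:envelope} gives $W\leq\omega^p$.
\end{proof}

For $p\geq5$ we distinguish small and large values of $m$. This reflects the fact that $w$ attains its maximum both near $0$ and near $1$.

\begin{proposition}\label{prop:small}
Inequality \eqref{eq:goal} holds for $p\geq5$ and $m\leq m_0$.
\end{proposition}

\begin{proof}
For $v\geq0$ we have $(m-v)_+^p\leq m^p(1-v)^2$. By Lemma~\ref{lem:kernel}(ii),
\begin{equation}\label{eq:U}
W\leq U+m^p(1-m),\qquad U=m\int_0^\infty(f-m)_+^p.
\end{equation}
Put $m_1=c/(1-n^{-2})$ and $U_1=nm_1b^n/p$. Since $\ell>2.9$, we have $m_1<0.23$ and $k/h<0.21$.

\emph{Step 1: $p(U_1+m_1^p)\leq\sigma$.} By \eqref{eq:eps}, $b^n=h^n(1+\xi)/(1+u)$, where $\xi=(k/h)^n/p\leq0.01/p^2$. Since $ch^n\leq n^n/p^p$,
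\[
\frac{pU_1}\sigma\leq\rho_p\,\frac{1+\xi}{1+u},\qquad\rho_p=\frac{p-1}{p-2}\Big(1-\frac1{p^2}\Big)^{p+1}.
\]
The series
\[
\log\rho_p=\sum_{j\geq2}\Big(\frac{2^j-1}j-\frac1{\lceil j/2\rceil}\Big)p^{-j}
\]
has positive coefficients, so $p^2\log\rho_p\leq25\log\rho_5<1.07$. By Lemma~\ref{lem:gamma}(ii), $u>2/(p(p+2))$. Hence $\log(1+u)\geq2u/(2+u)\geq2/(p+1)^2\geq1.38/p^2$, and
\[
pU_1/\sigma\leq e^{-0.31/p^2}+\xi\leq1-0.29/p^2.
\]
On the other hand, $pm_1^p/\sigma\leq3p\,(0.23)^p\leq0.25/p^2$.

\emph{Step 2: the case $m\leq m_1$.} For $\Psi(v)=(v-s)_+^p$ we have
\begin{equation}\label{eq:Qs}
Q_\Psi(v)\leq(v-s)_+^n(n+s/v),\qquad\text{with equality for }v\leq1.
\end{equation}
The factor $n+s/v$ decreases. So for $0<s\leq1-b$, Lemmas~\ref{lem:transfer} and~\ref{lem:level}(i), with $\tau=1-s$, give $\int(f-s)_+^p\leq(1-s)^p$.

If $m\leq1-b$, take $s=m$, and \eqref{eq:U} gives $W\leq w(m)$. If $1-b<m\leq m_1$, take $s=1-b$. Then $U\leq m_1b^p\leq U_1$, because $b\leq n/p$, and Step~1 gives $W\leq\sigma/p\leq\omega^p$.

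\emph{Step 3: the case $m_1\leq m\leq m_0$.} Let $s=m(1-n^{-2})$. Bernoulli's inequality gives $(v-m)_+^n(n+m/v)\leq n(v-s)_+^n$. By Lemma~\ref{lem:transfer} and \eqref{eq:Qs},
\[
U\leq\frac{mn}p\int_0^\infty(g-s)_+^p.
\]
Define $Z(s)\geq1$ by $Ze^{1-Z}=s$, so that $Z(c)=1+\ell$. The number $T=Z(s)/s\geq1/m$ satisfies $(1+\log T)/T=s$. By Lemmas~\ref{lem:kernel}(iii) and~\ref{lem:level}(ii),
\[
U\leq\frac{mn}p\,\beta^p\,\frac{Z(s)}s=U_1\frac{Z(s)}{1+\ell}.
\]
We have $Z'=-e^{Z-1}/(Z-1)\leq-e$, with equality at $s=2/e$, and $Z$ is convex on $(0,2/e]$. Let $\overline Z$ equal $Z$ on $(0,2/e]$ and $4-es$ on $[2/e,1]$. This is a convex majorant of $Z$ with $\overline Z'\leq-e$. By \eqref{eq:U},
\[
W\leq B(m):=U_1\frac{\overline Z(m(1-n^{-2}))}{1+\ell}+m^p(1-m).
\]
Since $m_0\leq(p-1)/(p+1)$, the function $B$ is convex on $[m_1,m_0]$. Step~1 gives $pB(m_1)\leq\sigma$, so it remains to check $m_0$.

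From $Z(15/32)<2.8$ we get
\[
\overline Z(m_0(1-n^{-2}))\leq\overline Z(15m_0/16)\leq2.8-2.5(m_0-\tfrac12).
\]
Also $m_0^{p-5/4}\leq e^{-5/2}$, $m_0^{1/4}\leq e^{-5/(8p)}$ and $1/\sigma\leq e^{1+1/(2p)}$. These give $pm_0^p(1-m_0)/\sigma\leq\frac52e^{-3/2}m_0\leq0.558\,m_0$. Since $pU_1\leq\sigma$,
\[
\frac{pB(m_0)}\sigma\leq\frac{2.8-2.5(m_0-\frac12)}{3.9}+0.558\,m_0\leq\frac{2.8}{3.9}+0.279<1.
\]
Thus $W\leq\sigma/p\leq\omega^p$.
\end{proof}

\begin{proposition}\label{prop:large}
Inequality \eqref{eq:goal} holds for $p\geq5$ and $m_0\leq m\leq1$.
\end{proposition}

\begin{proof}
By \eqref{eq:Q}, $Q_R(v)=mv^nF(1-m/v)$ for $v\leq1$ and $Q_R(v)=mF(v-m)$ for $v\geq1$. Put
\[
J=Q_R(1),\qquad C=\max\{J,p\omega^p\}\geq\sigma,\qquad\psi(v)=\Big(1+\frac{p(v-1)}n\Big)^n.
\]
Apply Lemma~\ref{lem:scalar2} with $s=v-m$, noting that $\kappa(s+d)^n=\sigma\psi(v)$. On $[1,m+a]$, part (ii) gives $Q_R\leq J+\sigma(\psi-1)\leq C\psi$. On $[m+a,\infty)$, part (iii) gives
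\[
Q_R(v)\leq C\psi(v)+\frac m{m_0}\Big(1.6\,p\,(v-m-a-1/p)_+^n-0.17\Big).
\]
The last term has nonpositive integral against $D$ over $[m+a,\infty)$. This follows from Lemma~\ref{lem:level}(iii) with $\eta=1/p$, because $1.6\,p\beta^p<0.17$. Lemmas~\ref{lem:transfer} and~\ref{lem:level}(i), with $\tau=n/p$, now give
\begin{equation}\label{eq:last}
W\leq r(1)-\int_0^1\big(Q_R(v)-Cv^p\big)E(v)\,dv.
\end{equation}

Suppose $C=p\omega^p$. There is a probability measure $\nu$ on $[0,1]$ with $vE(v)=\nu([0,v])$ for almost every $v\in(0,1)$. Since $Q_R(v)=vr'(v)$ on $(0,1)$, the right side of \eqref{eq:last} equals
\[
\int_{[0,1]}\big(r(s)+\omega^p(1-s^p)\big)\,d\nu(s).
\]
By \eqref{eq:envelope} this is at most $\omega^p$.

Suppose instead $C=J$. By Lemma~\ref{lem:scalar2}(i), $F(1-m)\geq J\geq\sigma>0.328\geq F(a)$. Since $1-m\leq a$ and $F$ is convex, $F\geq F(1-m)$ on $(-\infty,1-m]$. Hence $Q_R(v)\geq Jv^p$ on $(0,1)$, and \eqref{eq:last} gives $W\leq r(1)=w(m)\leq\omega^p$.
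\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p\leq2$, use Theorem~\ref{thm:quadratic} and $\|f\|_{\BMO_p}\leq\|f\|_{\BMO_2}$. For $p>2$, every normalized pair has $m\leq1$, so Propositions~\ref{prop:23}--\ref{prop:large} prove \eqref{eq:goal} in all cases. Equality for $\chi_{(0,1)}$ is the definition of $\alpha_p$.
\end{proof}

\begin{corollary}
For $1\leq p<\infty$ and nonincreasing locally integrable $f$,
\[
\alpha_p\|f\|_{\BMO_p}\leq\|Hf\|_{\BMO_p}\leq\|f\|_{\BMO_p},
\]
and neither constant can be improved.
\end{corollary}

\begin{proof}
The upper bound follows from $Hf(x)=\int_0^1f(sx)\,ds$, Minkowski's inequality and dilation invariance. As in \cite{Caldera}, it is attained by $f(x)=\log(1/x)$, for which $Hf=f+1$.
\end{proof}

\section{Open problems}

\subsection{Different exponents on the two sides}
By \eqref{eq:omega}, $\omega_q=1/2$ for all $q\leq3$. Theorem~\ref{thm:quadratic} shows that $\|Hf\|_{\BMO}\geq\alpha_0\|f\|_{\BMO_q}$ for $q\leq2$. We do not know the largest $q$ for which this remains true.

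\subsection{Sequences}
Conjecture~1 of \cite{Caldera}, on the Ces\`aro operator, is not settled here. The symmetrization in Lemma~\ref{lem:kernel} makes sense for sequences, but without dilation invariance each position of the jump produces a different kernel.

\end{document}
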